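# Exact Witten effect in three dimensional electron glasses with and without a spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a magnetic monopole of strength $m$ in a time-reversal symmetric free fermion insulator binds the electric charge $m\nu/2$ modulo integers, where $\nu$ is the strong $Z_2$ index. No lattice, continuum approximation or further symmetry is assumed. With a spectral gap, the induced density is absolutely summable and its sum is exactly quantized. With only a mobility gap, the integer part of the charge can fluctuate without bound, but its fractional part inside suitable nearly spherical surfaces converges almost surely to the same value. The gapless case is needed for the standard model of a topological glass, whose gap we show to vanish for independently placed atoms. For that model we verify all hypotheses at large coordination number and locate the boundary of the half-charge phase asymptotically.

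*Introduction :* Topological insulators can exist on amorphous networks [1,2]. Band invariants are unavailable there, so one would like to identify the phase by a physical response. In three dimensions the natural candidate is the Witten effect [3]. Axion electrodynamics with $\theta=\pi$ [4] predicts that a unit monopole binds half an electron.

Rosenberg and Franz [5] found this charge numerically in a crystal. Mukati, Agarwala and Bhattacharjee [6] found it in finite samples of a glass and used it to map a phase diagram. Other simulations treat potential disorder and higher winding numbers [7], while analytic solutions concern particular continuum Dirac Hamiltonians [8]. On the mathematical side, a $Z_2$ index is defined in spectral and mobility gaps [9], and the magnetoelectric response of disordered crystals has been studied by noncommutative methods [10]. The closest theorem is that of Carey and Schulz-Baldes [11], who obtain strong invariants as spectral flows under the insertion of auxiliary non-abelian monopoles. To our knowledge, the charge induced by the electromagnetic monopole has not been proved to equal half the index, even for general gapped crystals.

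In this paper we prove that equality on arbitrary gapped networks (Theorem 1) and in glasses with localized states at the Fermi level (Theorem 2). We then apply it to the Hamiltonian of Ref. [6] in the thermodynamic limit (Theorem 3). The proofs are in the appendices.

*Model for the amorphous insulator :* Let $H$ be a hopping Hamiltonian on a set of sites in $\mathbb R^3\setminus\{0\}$, with a bounded number of states per site. Its blocks $H_{xy}$ are uniformly bounded and vanish for $|x-y|>R$. It commutes with an on-site antiunitary $\Theta$, with $\Theta^2=-1$.

The unit cube $a+[0,1)^3$, $a\in\mathbb Z^3$, may contain up to $C\ln(2+|a|)$ sites. Finitely supported vectors are then analytic for $H$, so $H$ is essentially self-adjoint. We write $\chi_a$ for the projection onto cube $a$, and $\chi_{a,\ell}=\sum_{|b-a|_\infty\le\ell}\chi_b$. Distances involving cubes use the maximum norm, and $B_r$ is the Euclidean ball about the origin.

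A *random glass* is a random such $H$ whose law is $\mathbb Z^3$-invariant and has a finite range of dependence. We require the number of sites in a cube to have a finite exponential moment, which gives the logarithmic bound almost surely.

To insert a monopole, choose unit spinors with $(\hat x\cdot\boldsymbol\sigma)u_x=u_x$ and set

$$(H_m)_{xy}=e^{im\vartheta_{xy}}H_{xy},\qquad \vartheta_{xy}=\arg\langle u_x,u_y\rangle,\qquad m\in\mathbb Z. \tag{1}$$

Around a triangle, the $\vartheta_{xy}$ add up to half the solid angle it subtends. Thus (1) is the Peierls coupling to a monopole of $m$ flux quanta, and changing the phases of the $u_x$ is a gauge transformation. Bonds through the origin may be given arbitrary phases.

For a Fermi energy $E$, let $P_m=\mathbf 1(H_m<E)$ and $P=P_0$. The induced density and the charge in a region $\Lambda$ are

$$\Delta n_m(x)=\operatorname{tr}(P_m-P)_{xx},\qquad Q_m(\Lambda)=\sum_{x\in\Lambda}\Delta n_m(x).$$

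The strong index [9] involves only the zero-field state. Let $D=\hat x\cdot\boldsymbol\sigma$ act on an auxiliary spin, on which $P$ acts trivially. Whenever $[P,D]$ is compact,

$$\nu=\dim\ker(P-DPD-1)=\dim\ker\big(PDP|_{\operatorname{Ran}P}\big)\pmod 2. \tag{2}$$

Our example is the model of Refs. [1,6], with orbital Pauli matrices $\boldsymbol\tau$ and spin Pauli matrices $\mathbf s$:

$$H_{xx}=(M-3)\tau_z+V_x,\qquad H_{xy}=e^{1-|y-x|/r_0}\Big(\tau_z-i\tau_x\,\mathbf s\cdot\frac{y-x}{|y-x|}\Big)\quad(0<|y-x|\le R). \tag{3}$$

Its sites form a Poisson process of unit density. We allow independent scalar energies $V_x$, uniform in $[-w,w]$. The original model has $w=0$.

*The Witten effect :* We begin with a spectral gap, where no randomness or homogeneity is needed.

**Theorem 1.** *Suppose that the number of sites per cube is bounded and that $E$ is not in the spectrum of $H$. Then for every $m$, $|\Delta n_m(x)|\le|x|^{-4+o(1)}$ as $|x|\to\infty$, and*

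$$e_D:=\sum_x\Delta n_m(x)\ \in\ \frac{m\nu}{2}+\mathbb Z .$$

To treat a mobility gap we need a local notion of insulation. Put $K_\ell=e^{\ell^{1/4}}$ and $\varepsilon_\ell=e^{-\ell^{1/2}}$. Call the cube $a$ *$\ell$-regular* if

$$\|\chi_a\psi\|\le K_\ell\|\chi_{a,\ell}(H-z)\psi\|+\varepsilon_\ell\|\chi_{a,\ell}\psi\|\quad\text{for all }\psi\text{ and all }z\in E+i\mathbb R. \tag{4}$$

This depends only on $H$ near the box $\chi_{a,\ell}$. It imposes no boundary condition, so it is not spoiled by topological surface states. Our hypotheses are:

- **(H1) Localization at zero field.** A cube fails to be $\ell$-regular with probability at most $C\ell^{-20}$.
- **(H2) No level is pinned at $E$.** Almost surely, for each $m$ and all large integers $r$, the restriction of $H_m$ to $B_{2r}$ has no eigenvalue within $\delta_r=e^{-(\ln r)^2}$ of $E$.

At bounded density, (H1) follows from the usual fractional moment bound near $E$ (Appendix A). Condition (H2) holds in every random glass for Lebesgue-almost every $E$, by the Borel–Cantelli lemma and Fubini's theorem. Indeed, the energies excluded at radius $r$ have the summable measure $O(\delta_r r^3\ln r)$. If the glass has independent on-site energies with a bounded probability density, Wegner's estimate gives (H2) for every $E$.

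**Theorem 2.** *In a random glass satisfying (H1) and (H2), $\nu$ is almost surely defined and constant. Almost surely, for all large integers $r$ there are regions $\Lambda_r$, determined by the zero-field Hamiltonian, with $B_r\subset\Lambda_r\subset B_{r+(\ln r)^8}$ and*

$$\operatorname{dist}\Big(Q_m(\Lambda_r),\ \frac{m\nu}{2}+\mathbb Z\Big)\le r^{-1+o(1)}\qquad\text{for every fixed }m. \tag{5}$$

The conclusion of Theorem 1 can fail under these hypotheses. The monopole field decays only as $r^{-2}$, and it can push infinitely many localized levels through $E$. Appendix E gives an example in which the variance of the enclosed charge grows linearly with $r$. The surfaces $\partial\Lambda_r$ are chosen to avoid such levels.

Both theorems rest on one construction. We attach a monopole to the auxiliary spin state $u_x$ and an antimonopole to the orthogonal state. Their Dirac strings cancel, so the combined Fermi projection is close to $P$ everywhere on a distant insulating surface. The enclosed charge $Q_1+Q_{-1}$ is then close to the index of a pair of projections, in the sense that Avron, Seiler and Simon [12] used for flux insertion. The combined projection commutes with $D$, which forces this index to have parity $\nu$. Finally, time reversal gives $Q_1=Q_{-1}$.

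*The phase diagram :* For model (3) with $M<3+e$ and any $r_0$, $R$ and $w$, the energy $E=0$ of half filling belongs to the spectrum almost surely (Appendix C). The gaps that finite samples show in this range therefore close in the thermodynamic limit.

We verify (H1) and (H2) at large coordination number. Write $r_0=\kappa R$ and $M=3-\mu R^3$. With the spherical Bessel functions $j_0$ and $j_1$, define

$$f(q)=4\pi\int_0^1e^{1-\xi/\kappa}j_0(q\xi)\,\xi^2d\xi,\qquad g(q)=4\pi\int_0^1e^{1-\xi/\kappa}j_1(q\xi)\,\xi^2d\xi,$$

$$\mu_0=f(0),\qquad \mu_1=\sup\big(\{0\}\cup\{f(q):q>0,\ g(q)=0\}\big).$$

We have $\mu_1<\mu_0$, because $g'(0)>0$, $f(q)<f(0)$ for $q>0$, and $f(q)\to0$ at infinity. For $\mu>\mu_1$ with $\mu\neq\mu_0$, the number $\gamma=\inf_q\sqrt{(f-\mu)^2+g^2}$ is positive.

**Theorem 3.** *Fix $\kappa>0$, $w\ge0$ and $\mu>\mu_1$ with $\mu\ne\mu_0$, and let $R$ be sufficiently large. If $w>0$, Theorem 2 applies to model (3), after a change of units, at every $|E|\le\gamma R^3/2$. If $w=0$, it applies at all these energies outside a set of measure at most $e^{-\sqrt R}$. In both cases $\nu=1$ for $\mu<\mu_0$ and $\nu=0$ for $\mu>\mu_0$.*

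A unit monopole thus has fractional charge $1/2$ for $\mu_1<\mu<\mu_0$, and $0$ for $\mu>\mu_0$.

Appendix D also covers networks whose density is nearly uniform on the scale $\sqrt R$, such as one atom placed anywhere in each unit cube. They have a true gap and the same $\nu$, so Theorem 1 applies even at $w=0$, $E=0$. In that case $\tau_y$ anticommutes with $H_m$, and $1-P_m-\tau_yP_m\tau_y$ is the projection onto $\ker H_m$. Hence $\Delta n_m$ is minus half the density of zero modes, and $\dim\ker H_m\equiv m\nu\pmod2$. The charge then has a bound-state profile, consistent with the rapid saturation seen in Ref. [6].

*Associated phase transitions :* By Theorem 3, as $R\to\infty$ at fixed $r_0/R$, the dyon charge changes at

$$3-M_c=\big(1+o(1)\big)\,4\pi e\int_0^Re^{-r/r_0}r^2\,dr .$$

For small $r_0/R$ this is approximately $8\pi e\,r_0^3$. It supplies the coefficient in the estimate $r_0\sim|3-M|^{1/3}$ of Ref. [6].

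At a fixed $E$, (H1) cannot hold with a uniform constant along an interval of $M$ on which $\nu$ changes (Appendix D). Localization in this sense must therefore break down when the half charge disappears.

*Summary and outlook :* The fractional charge of a monopole equals $m\nu/2$ in gapped networks and, under (H1) and (H2), in glasses with no spectral gap. This justifies the Witten effect as a diagnostic of the topological glass. Our results concern free fermions. Theorem 3 does not reach the value $R=2$ simulated in Ref. [6], and for Poisson sites with $w=0$ it does not decide the single energy $E=0$. We also do not determine whether a metal intervenes at the transition.

## Appendix A: Hamiltonian, symmetries and index

We use two standard estimates [13].

- *Combes–Thomas.* A bounded finite-range Hamiltonian satisfies $\|\chi_a(H-z)^{-1}\chi_b\|\le Ce^{-c|a-b|}$, uniformly for $z$ at least a fixed distance from its spectrum.
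- *Wegner.* Suppose the scalar on-site energies are independent of each other and of the rest of $H$, with probability density at most $p$. Then a finite system with $N$ states has on average at most $pN|I|$ eigenvalues in an interval $I$.

With $\chi'=\chi_{a,\lfloor\ell/2\rfloor}$ we have

$$\chi_a\psi=\chi_a(H-z)^{-1}\big(\chi'(H-z)\psi+[H,\chi']\psi\big). \tag{A1}$$

In a spectral gap, Combes–Thomas therefore makes every cube $\ell$-regular for all $\ell\ge\ell_0$.

The same identity gives (H1) at bounded density if $\mathbb E\|\chi_a(H-z)^{-1}\chi_b\|^s\le Ce^{-c|a-b|}$ for some $s>0$ and all nonreal $z$ near $E$. The random quantity here is subharmonic in $z$. Its supremum over $z=E+i\eta$, $e^{-2\sqrt\ell}\le|\eta|\le c$, is thus bounded by a sum of $O(\sqrt\ell)$ disc averages. By Markov's inequality, the resolvent blocks are at most $K_\ell^{1/2}e^{-c'|a-b|}$ for all $b$ and all these $\eta$, except with probability $C\sqrt\ell\,K_\ell^{-s/2}$. Then (A1) gives (4) with room to spare. Smaller $\eta$ follow by perturbing $z$ in that inequality, and larger $\eta$ by Combes–Thomas.

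**Lemma 1.** *Let $\chi\le\chi'$ be projections and $0<\varepsilon<1$. Suppose $\|\chi\psi\|\le K\|\chi'(H-z)\psi\|+\varepsilon\|\psi\|$ for all $z\in E+i\mathbb R$ and all $\psi$ in the domain of $H$. Then $G=(H-E-i\eta)^{-1}$ and $P$ satisfy*

$$\|\chi G\|\le K+\varepsilon/|\eta|,\qquad\|\chi G(1-\chi')\|\le\varepsilon/|\eta|, \tag{A2}$$

$$\Big\|\chi\Big(P-\frac12+\frac1{2\pi}\int_{\varepsilon<|\eta|<1/\varepsilon}G\,d\eta\Big)\Big\|\le\varepsilon\big(1+K+\|\chi(H-E)\|\big), \tag{A3}$$

$$\|\chi P(1-\chi')\|\le\varepsilon\big(1+K+\ln\varepsilon^{-1}+\|\chi(H-E)\|\big). \tag{A4}$$

*Proof.* Taking $\psi=G\phi$ gives (A2). The bracket in (A3) is the function $\zeta(\lambda)-\pi^{-1}\arctan(\varepsilon\lambda)$ of $\lambda=H-E$, where

$$\zeta(\lambda)=\mathbf 1(\lambda<0)-\tfrac12+\pi^{-1}\arctan(\lambda/\varepsilon).$$

Since $|\zeta|\le1$ and $|\lambda\zeta|\le\varepsilon$, the hypothesis at $z=E$ gives $\|\chi\zeta\|\le K\varepsilon+\varepsilon$. The other term contributes at most $\varepsilon\|\chi(H-E)\|$. Combining (A2) and (A3) gives (A4). ∎

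We turn to the index. On the auxiliary spin let $\theta(c_1,c_2)=(-\bar c_2,\bar c_1)$, and put $J=\Theta\otimes\theta$. Then $J^2=1$, $JP=PJ$ and $JD=-DJ$. If $[P,D]$ is compact, $iPDP$ is a real skew-adjoint Fredholm operator on the $J$-fixed vectors in $\operatorname{Ran}P$.

Atiyah and Singer [14] showed that the parity of the kernel dimension of such an operator is invariant under compact real skew-adjoint perturbations. So $\nu$ is unchanged if we move the centre of $D$, or replace each site in $D$ by the centre of its cube.

With the latter choice, $\sum_a\|D_a-D_{a+d}\|^4\le C|d|^4$. Let $T$ be a random operator whose block norms $\|\chi_aT\chi_{a+d}\|$ are stationary in $a$. The part of $[T,D]$ that joins cubes at displacement $d$ has norm equal to the supremum of its block norms. Bounding this supremum by the $\ell^4$ norm gives

$$\mathbb E\|[T,D]\|\le C\sum_{d\ne0}|d|\,\big(\mathbb E\|\chi_0T\chi_d\|^4\big)^{1/4}. \tag{A5}$$

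If the sum is finite and the off-diagonal blocks are compact, the same estimate shows that $[T,D]$ is almost surely a norm limit of compact operators.

Under (H1), (A4) with $\ell=|d|_\infty-1$ gives

$$\mathbb E\|\chi_0P\chi_d\|^4\le C|d|^{-20}. \tag{A6}$$

Thus $\nu$ is almost surely defined. It is translation invariant, and hence constant by ergodicity. In a spectral gap, compactness follows in the same way from exponential decay.

For projections with compact difference, define

$$\operatorname{Ind}(\hat P,P)=\dim(\operatorname{Ran}\hat P\cap\ker P)-\dim(\operatorname{Ran}P\cap\ker\hat P).$$

This integer is constant along norm-continuous paths of such pairs. It equals $\operatorname{Tr}(\hat P-P)^3$ when the difference has finite rank [12].

**Lemma 2.** *If a projection $\hat P$ commutes with $J$ and $D$, and $\hat P-P$ is compact, then $\operatorname{Ind}(\hat P,P)\equiv\nu\pmod2$.*

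*Proof.* Let $V:\operatorname{Ran}P\to\operatorname{Ran}\hat P$ be the partial isometry in the polar decomposition of $\hat PP$. It commutes with $J$, and $V-P$ is compact. Its kernel and cokernel have dimensions $k_1$ and $k_2$, with $k_2-k_1=\operatorname{Ind}(\hat P,P)$.

Let $k_0$ be the kernel dimension of the compression of $iD$ to $\operatorname{Ran}V$. Since $iV^*DV$ is a compact perturbation of $iPDP$, we have $\nu\equiv k_0+k_1$. Extended by zero to $\operatorname{Ran}\hat P$, that compression is a finite-rank perturbation of the invertible operator $iD|_{\operatorname{Ran}\hat P}$. So $k_0+k_2$ is even. ∎

**Lemma 3.** *Given $P$ with $[P,D]$ compact, there is $\delta>0$ with the following property. Every projection $P'$ that commutes with $J$, has $[P',D]$ compact, and satisfies $\|[P'-P,D]\|<\delta$ has the same index as $P$.*

*Proof.* With $T=(1-P)DP$, we have $(P-DPD)^2=T^*T+TT^*$ and $T^*T=P-(PDP)^2$. For $0<\lambda<1$, the number of eigenvalues of $(P-DPD)^2$ above $\lambda$ is therefore twice the number of eigenvalues of $PDP|_{\operatorname{Ran}P}$ with square below $1-\lambda$. The latter number has parity $\nu$, since $J$ pairs opposite eigenvalues. If $\lambda$ is not an eigenvalue of the compact operator $(P-DPD)^2$, the count is stable under small perturbations. ∎

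## Appendix B: Proof of the Witten effect

Let $r$ be large, $\ell=\lceil(\ln r)^3\rceil$ and $L=\ell^2$. Then $K_\ell$, $L$ and the number of sites in any cube within $B_{2r}$ are at most $r^{o(1)}$.

In this appendix, $O(r^p)$ means of norm at most $r^{p+o(1)}$. The sign $\simeq$ means equality up to an error smaller in norm than every power of $r$. All operators that we trace have rank $O(r^3)$, so such errors are also negligible in traces. The monopole strength $k$ ranges over a fixed finite set.

**1. Choice of the surface.** We need a union $\Lambda=\Lambda_r$ of unit cubes, with $B_r\subset\Lambda\subset B_{r+(\ln r)^8}$, such that all cubes within $20L$ of $\partial\Lambda$ are $\ell$-regular. In a spectral gap, take the cubes that meet $B_r$.

Under (H1), tile space by blocks of side $L$. Call a block bad if some cube within $20L$ of it is not $\ell$-regular. This has probability $p\le CL^3\ell^{-20}\to0$, and the range of dependence is a bounded number of blocks.

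A self-avoiding chain of $j=\lceil\ln r\rceil$ face-adjacent bad blocks starts in $B_{2r}$ with probability at most $Cr^36^jp^{cj}$. This is below $r^{-2}$ for large $r$. By Borel–Cantelli, almost surely there is no such chain for large integers $r$.

Let $\Lambda$ consist of the blocks meeting $B_r$ and all bad clusters adjacent to them. Every boundary face of $\Lambda$ belongs to a good block, so $\Lambda$ has the required properties.

Write $\chi$ for the projection onto $\Lambda$, and $\bar\chi=1-\chi$. Let $S_j$ project onto the cubes within $jL$ of $\partial\Lambda$. It has rank $O(r^2)$.

**2. Locality in the monopole field.** Near a cube $a$ with $|a|\ge r/2$, use the gauge $\langle u_a,u_x\rangle\ge0$. Within distance $10L$ of $a$ we have $u_x-u_a=O(r^{-1})$, and so

$$\operatorname{Im}\langle u_x,u_y\rangle=\operatorname{Im}\langle u_x-u_a,u_y-u_a\rangle=O(r^{-2}).$$

Hence, on this region,

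$$H_k=H+kH^{(1)}+O(r^{-4}),\qquad H^{(1)}_{xy}=i\vartheta_{xy}H_{xy},\qquad H^{(1)}=O(r^{-2}).$$

If $a$ is $\ell$-regular, inserting this in (4) gives the gauge-invariant inequality

$$\|\chi_a\psi\|\le K_\ell\|\chi_{a,\ell}(H_k-z)\psi\|+r^{-1}\max_{|b-a|\le2\ell}\|\chi_b\psi\|.$$

Iterate it $\lfloor\ell/2\rfloor$ times. For all $a$ within $15L$ of $\partial\Lambda$, we obtain

$$\|\chi_a\psi\|\le2K_\ell\|\chi_{a,L}(H_k-z)\psi\|+e^{-\ell}\|\chi_{a,L}\psi\|. \tag{B1}$$

Lemma 1 now applies to $H_k$ and its resolvent $G_k$, with $\varepsilon=e^{-\ell}$. It gives

$$\chi_aP_k\simeq\chi_aP_k\chi_{a,L}, \tag{B2}$$

and $\|\chi_aG_k\|\le r^{o(1)}/(1+|\eta|)$ for $|\eta|\ge\varepsilon$.

For box projections $\chi'\le\chi''$, expanding $\chi'G_0\chi''(H_k-z)G_k=\chi'G_0\chi''$ yields

$$\chi'(G_k-G_0)=-\chi'G_0(1-\chi'')-\chi'G_0[\chi'',H]G_k-\chi'G_0\chi''(H_k-H)G_k. \tag{B3}$$

Take $a$ in $S_3$, $\chi'=\chi_{a,L}$ and $\chi''=\chi_{a,3L}$, in the gauge centred at $a$. By (A2), the first two terms are at most $r^{o(1)}e^{-\ell}/|\eta|$.

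Now use (B3) again, with radii $4L$ and $6L$, to replace $G_k$ by $G_0$ in the last term. That term becomes $-k\chi'G_0\chi''H^{(1)}G_0$, with an error at most $r^{-4+o(1)}(1+|\eta|)^{-2}+r^{o(1)}e^{-\ell}/|\eta|$. Integrating as in (A3), we find

$$\chi_{a,L}P_k=\chi_{a,L}P_0+kF+O(r^{-4}),\qquad F=O(r^{-2}), \tag{B4}$$

where $F$ does not depend on $k$.

**3. Decoupling of inside and outside.** Locality near the surface does not by itself exclude an occupied state shared between the deep interior and the exterior. We show that

$$\chi P_k\bar\chi\simeq S_1\chi P_k\bar\chi S_1. \tag{B5}$$

Assume (H2), and put $\chi_{\rm in}=\chi(1-S_2)$. Then

$$\delta_r\|\chi_{\rm in}\psi\|\le\|(H_k-z)\chi_{\rm in}\psi\|\le\|\chi(H_k-z)\psi\|+\|[H_k,\chi_{\rm in}]\psi\|.$$

The commutator involves $O(r^2)$ cubes. Each satisfies (B1) with $\chi_{a,L}\le\chi$. Thus

$$\|\chi_{\rm in}\psi\|\le r^2\delta_r^{-1}\big(\|\chi(H_k-z)\psi\|+e^{-\ell}\|\psi\|\big).$$

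Since $\delta_r^{-2}e^{-\ell}$ is smaller than every power of $r$, (A4) gives $\chi_{\rm in}P_k\bar\chi\simeq0$. Together with (B2), this is (B5).

In the setting of Theorem 1 we use the exterior instead, so (H2) is not needed. There (B1) holds for every cube outside $\Lambda$. Summing its square over the cubes in $\chi_{\rm out}=\bar\chi(1-S_2)$ gives

$$\|\chi_{\rm out}\psi\|\le r^{o(1)}\big(\|\bar\chi(H_k-z)\psi\|+e^{-\ell}\|\psi\|\big).$$

Hence $\chi_{\rm out}P_k\chi\simeq0$, and (B5) follows again.

**4. Removing the Dirac string.** Let $v_x=\theta u_x$, so that $Dv_x=-v_x$. Define projections $\Pi=P_m\otimes1$ and $\Pi'$ by

$$\Pi'_{xy}=(P_{m+1})_{xy}\otimes u_xu_y^*+(P_{m-1})_{xy}\otimes v_xv_y^* ,$$

and put $A=\Pi'-\Pi$. Then

$$\operatorname{Tr}\chi A=Q_{m+1}(\Lambda)+Q_{m-1}(\Lambda)-2Q_m(\Lambda). \tag{B6}$$

Both projections inherit (B2) and (B5). A gauge change conjugates both by the same on-site phases, so we may use a different gauge near each cube.

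In the gauge centred at a cube $a$ in $S_3$, write $\Pi'=e^{i\varphi}\Pi''e^{-i\varphi}$ with

$$\Pi''=P_{m+1}\otimes u_au_a^*+P_{m-1}\otimes v_av_a^*.$$

Here $e^{i\varphi_x}\in SU(2)$ maps $(u_a,v_a)$ to $(u_x,v_x)$. Near $a$, the matrix $\varphi_x$ is traceless, Hermitian and $O(r^{-1})$. By (B4),

$$\chi_{a,L}\Pi''=\chi_{a,L}\Pi+F'+O(r^{-4}),\qquad F'=F\otimes(\hat a\cdot\boldsymbol\sigma). \tag{B7}$$

In particular $\chi_aA=O(r^{-1})$. By (B2) and the Schur test,

$$S_3A=O(r^{-1}). \tag{B8}$$

**5. Cancellation of the surface term.** For any two projections, $A-A^3=\Pi'\Pi\Pi'-\Pi\Pi'\Pi$. Let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. Since $\|\chi\Pi'\Pi\chi\|_2=\|\chi\Pi\Pi'\chi\|_2$,

$$\operatorname{Tr}\chi(A-A^3)=\sum_{a\subset\Lambda}\big(\|\chi_a\Pi'\Pi\bar\chi\|_2^2-\|\chi_a\Pi\Pi'\bar\chi\|_2^2\big).$$

Insert $\chi+\bar\chi$ between the two projections and use (B5) and (B2). This shows that only the $O(r^2)$ cubes in $S_3$ contribute, up to a negligible error.

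For such a cube, the outer on-site unitaries drop out of the norms. We must therefore compare

$$\chi_a\Pi''e^{-i\varphi}\Pi\bar\chi=\chi_a\big(\Pi-i\Pi\varphi\Pi-\tfrac12\Pi\varphi^2\Pi+F'\Pi\big)\bar\chi+O(r^{-3}),$$

$$\chi_a\Pi e^{i\varphi}\Pi''\bar\chi=\chi_a\big(\Pi+i\Pi\varphi\Pi-\tfrac12\Pi\varphi^2\Pi+\Pi F'\big)\bar\chi+O(r^{-3}).$$

We have used (B7), and truncated $\varphi$ to the box $\chi_{a,L}$ by (B2).

Expand the two squared norms. Terms linear in $\varphi$ or $F'$ vanish under the trace over the auxiliary spin, on which $\Pi$ acts trivially. The terms quadratic in $\varphi$ are the same in both norms. Each summand is therefore $O(r^{-3})$, and

$$\operatorname{Tr}\chi A=\operatorname{Tr}\chi A^3+O(r^{-1}). \tag{B9}$$

**6. Integrality.** Put $W=\Pi+\chi A\chi$. The identity $A=\Pi A+A\Pi+A^2$ gives

$$Z:=W-W^2=[\chi,\Pi]A\chi+\chi A[\Pi,\chi]+\chi A\bar\chi A\chi.$$

This operator has rank $O(r^3)$. By (B2), (B5) and (B8), $Z=O(r^{-1})$ and $Z\simeq S_3ZS_3$. In particular, the spectrum of $W$ lies within $O(r^{-1})$ of $\{0,1\}$.

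Let $\tilde\Pi=\mathbf 1(W>\frac12)$ and $Y=\tilde\Pi-W$. Then $Y=Zh(W)=h(W)Z$ for a function with $|h|\le2$. So $Y$ also has rank $O(r^3)$, with $Y=O(r^{-1})$ and $Y\simeq S_3YS_3$. Consider the integer

$$N_m=\operatorname{Ind}(\tilde\Pi,\Pi)=\operatorname{Tr}(\chi A\chi+Y)^3 .$$

Each term of $N_m-\operatorname{Tr}\chi A^3$ is the trace of a product of three factors, one of which is $Y$ or $\chi A\bar\chi$. That factor is $O(r^{-1})$ and carries $S_3$ on both sides. By cyclicity, each of the other two factors is adjacent to an $S_3$, so it is $O(r^{-1})$ by (B8). As $S_3$ has rank $O(r^2)$, each such trace is $O(r^{-1})$. With (B6) and (B9), we obtain

$$Q_{m+1}(\Lambda)+Q_{m-1}(\Lambda)-2Q_m(\Lambda)=N_m+O(r^{-1}). \tag{B10}$$

**7. Parity.** Take $m=0$, so that $\Pi=P$. The projection $\Pi'$ commutes with $D$. It also commutes with $J$, because $\Theta P_1\Theta^{-1}=P_{-1}$. Put $C_0=(DPD-P)/2$ and $W_D=(W+DWD)/2$. Then

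$$W_D-W=C_0-\chi C_0\chi .$$

Since $C_0$ is compact and $\chi\to1$ strongly, this difference tends to zero in norm as $r\to\infty$.

For large $r$, the straight path from $W$ to $W_D$ therefore keeps a gap at $\frac12$. It consists of compact perturbations of $P$. Hence $\hat P=\mathbf 1(W_D>\frac12)$ satisfies $\operatorname{Ind}(\hat P,P)=N_0$. Since $\hat P$ commutes with $J$ and $D$, Lemma 2 gives $N_0\equiv\nu\pmod 2$.

**8. Conclusion.** Time reversal gives $\Delta n_{-m}=\Delta n_m$. At $m=0$, (B10) thus reads $2Q_1(\Lambda)=N_0+O(r^{-1})$, which is (5) for $m=\pm1$. Induction with (B10) gives (5) for all $m$. This proves Theorem 2.

In the setting of Theorem 1, (B4) holds near every distant site $x$, with $r$ comparable to $|x|$. The term $F$ cancels in $\Delta n_m=(\Delta n_m+\Delta n_{-m})/2$, so $|\Delta n_m(x)|\le|x|^{-4+o(1)}$. This is summable, and (5) places the sum in $m\nu/2+\mathbb Z$. This proves Theorem 1. ∎

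## Appendix C: Absence of a spectral gap

In model (3), take an isolated cluster of $j$ sites on a line parallel to the $z$ axis. Let its diameter and its $V_x$ tend to zero. In the sector $s_z=1$ and an eigenbasis of $\tau_y$, the limiting Hamiltonian is off-diagonal, with block

$$T=(M-3)+2e\,(S+S^2+\dots+S^{j-1}),$$

where $S$ is the $j\times j$ nilpotent shift.

For $M=3$ this block is singular. Otherwise

$$T^{-1}=(M-3)^{-1}(1-S)(1-cS)^{-1},\qquad c=1-\frac{2e}{M-3}.$$

The corner entry of $T^{-1}$ is $(c-1)c^{\,j-2}/(M-3)$, and $|c|>1$ when $M<3+e$. The smallest singular value of $T$ thus tends to zero as $j\to\infty$.

For any $\delta>0$, an open set of isolated clusters therefore has an eigenvalue in $(-\delta,\delta)$. Such a cluster occurs with positive probability in a given region, and hence almost surely somewhere. Since the spectrum is closed, it contains $0$.

## Appendix D: Disorder estimates

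We prove Theorem 3. Measure lengths in units of $R$ and energies in units of $\rho=R^3$. The sites then have density $\rho$, and $E\in I=[-\gamma/2,\gamma/2]$. The hopping is $\rho^{-1}t(y-x)$, where

$$t(\xi)=\mathbf 1(0<|\xi|\le1)\,e^{1-|\xi|/\kappa}(\tau_z-i\tau_x\,\mathbf s\cdot\hat\xi).$$

On $L^2(\mathbb R^3;\mathbb C^4)$, let $H_\infty$ be $-\mu\tau_z$ plus the integral operator with kernel $t(\xi'-\xi)$. Its symbol is

$$(f(q)-\mu)\tau_z+g(q)\,\tau_x\,\mathbf s\cdot\hat{\mathbf q}, \tag{D1}$$

so it has the gap $(-\gamma,\gamma)$. Let $P_\infty$ be its Fermi projection.

**1. Comparison with $H_\infty$.** Divide the unit cubes into cells of side $\alpha=1/\lceil\rho^{1/6}\rceil$. Call a cell *balanced* if its number of sites differs from the mean $\rho\alpha^3$ by a fraction at most $\sqrt\alpha$. By the Chernoff bound, this fails with probability at most $2e^{-c\rho^{1/3}}$.

Split each occupied cell into slabs of equal volume, one for each site, and identify each site with the normalized indicator of its slab. This embeds the tight-binding space in $L^2$. Extend $H$ by $-\mu\tau_z$ on the orthogonal complement. The extension does not couple different cubes, so it does not change $\nu$ when $D$ is taken constant on cubes.

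For $\xi$ and $\xi'$ in the slabs of $x$ and $y$, the hopping kernel is

$$\frac{\sqrt{n_xn_y}}{\rho\alpha^3}\,t(y-x),$$

where $n_x$ and $n_y$ count the sites in the two cells. On balanced cells, this differs from $t(\xi'-\xi)$ by at most $C\sqrt\alpha\,\mathbf 1(|\xi'-\xi|\le2)$ plus the oscillation of $t$ over a ball of radius $4\alpha$ about $\xi'-\xi$. The integral of this bound tends to zero, since $t$ is bounded, compactly supported and continuous almost everywhere. The potential has norm at most $w/\rho$. By the Schur test,

$$\|\chi(H-H_\infty)\chi\|=o(1)\qquad(\rho\to\infty), \tag{D2}$$

uniformly over projections $\chi$ onto unions of balanced cells.

If all cells of a network are balanced, (D2) gives a true gap. Lemma 3 then shows that its index is that of $P_\infty$.

**2. Initial scales.** Suppose all cells in $\chi=\chi_{a,\ell+1}$ are balanced. The operator $H'=H_\infty+\chi(H-H_\infty)\chi$ has spectrum at distance at least $\gamma/4$ from $I$, and $\chi_{a,\ell}H'=\chi_{a,\ell}H$. By (A1) applied to $H'$, the cube $a$ is $\ell$-regular if $\ell\ge\ell_0$, with $\ell_0$ independent of $\rho$ and $E$.

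For large $\rho$, the probability $p_\ell$ of irregularity therefore satisfies

$$p_\ell\le\ell^{-20} \tag{D3}$$

for all $\ell_0\le\ell\le\rho$.

**3. Induction on scales.** We extend (D3) by the multiscale method of Ref. [15]. For an integer $\ell'>\rho$, put $\ell=\lceil\ell'^{2/3}\rceil$ and $\delta=K_{\ell'}^{-1/2}$. Consider three conditions on the box $\chi_{a,\ell'}$:

1. Any two cubes in it that are not $\ell$-regular are at most $3\ell$ apart.
2. It contains at most $\ell'^{25}$ sites.
3. The restriction of $H$ to its sites has no eigenvalue within $\delta$ of $E$.

These imply that $a$ is $\ell'$-regular. To see this, put $\beta=\|\chi_{a,\ell'}(H-z)\psi\|$. We claim that, for $|b-a|\le\ell'-7\ell$,

$$\|\chi_b\psi\|\le\tfrac12K_{\ell'}\beta+e^{-\sqrt\ell/2}\max_{|c-b|\le7\ell}\|\chi_c\psi\|. \tag{D4}$$

For regular $b$ this follows from (4). For irregular $b$, condition 3 gives

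$$\delta\|\chi_b\psi\|\le\|(H-z)\chi_{b,5\ell}\psi\|\le\beta+\|[H,\chi_{b,5\ell}]\psi\|.$$

The commutator involves only cubes at distance $5\ell$ or $5\ell+1$ from $b$, and these are regular by condition 1. Its norm is polynomial in $\ell'$ by condition 2. Applying (4) to those cubes gives

$$\|\chi_b\psi\|\le\ell'^{\,C}\delta^{-1}\Big(K_\ell\beta+\varepsilon_\ell\max_{|c-b|\le7\ell}\|\chi_c\psi\|\Big).$$

This implies (D4), because $\ell^{1/4}\ll\ell'^{1/4}\ll\ell^{1/2}$. Iterating (D4) $\lfloor\ell'/7\ell\rfloor$ times from $a$ leaves the factor $e^{-c\ell'^{2/3}}\le\varepsilon_{\ell'}$. This proves (4) at scale $\ell'$.

By independence, condition 1 fails with probability at most $(2\ell'+1)^6\ell^{-40}$. By Markov's inequality, condition 2 fails with probability at most $C\ell'^{-21}$. Both bounds are below $\ell'^{-20}/3$.

If $w>0$, Wegner's estimate bounds the failure probability of condition 3 by $C\delta\rho^2\ell'^3/w$. This is below $\ell'^{-20}/3$ at every $E$.

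If $w=0$, we average over the energy instead. The integral over $E$ of that failure probability is at most $2\delta$ times the mean number of states in the box, and so at most $C\delta\ell'^4$. The probability therefore exceeds $\ell'^{-20}/3$ only on a set of energies of measure $C\delta\ell'^{24}$. In the original units, the union of these sets has measure at most

$$C\rho\sum_{\ell'>\rho}\ell'^{24}e^{-\ell'^{1/4}/2}\le e^{-\sqrt R}.$$

At all remaining energies, (D3) holds for every $\ell\ge\ell_0$. This is (H1), uniformly in $\rho$. As noted before Theorem 2, (H2) holds at every energy if $w>0$, and outside a further null set if $w=0$.

**4. The index equals that of $P_\infty$.** Fix a nonreal $z$, and use (B3) with $H_\infty$ and $H$ in place of $H$ and $H_k$. Combes–Thomas and (D2) give

$$\big\|\chi_0\big((H-z)^{-1}-(H_\infty-z)^{-1}\big)\big\|\to0$$

in probability as $\rho\to\infty$. Linear combinations of resolvents are dense in $C_0(\mathbb R)$, so the same holds for $\phi(H)-\phi(H_\infty)$ with any $\phi\in C_0(\mathbb R)$.

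Choose $\phi$ equal to $1$ on the spectrum of $H_\infty$ and to $0$ on $I$, and let $\phi_-=\phi\,\mathbf 1_{(-\infty,0)}$. Then $P=\phi_-(H)+(1-\phi(H))P$. It follows that $\|\chi_0(P-P_\infty)\|\to0$ in probability, uniformly in $E\in I$.

The constant in (A6) is uniform in $\rho$, because $\mathbb E\|\chi_0(H-E)\|^4$ stays bounded. The off-diagonal blocks of $P_\infty$ decay exponentially. They are compact, because its symbol tends to a constant at infinity. Dominated convergence in (A5) gives $\mathbb E\|[P-P_\infty,D]\|\to0$. By Lemma 3, for large $\rho$ the two indices agree with positive probability, and hence almost surely.

This type of continuity argument is familiar from the quantum Hall effect [16]. It also proves the claim about the transition. Under (H1), $E$ is almost surely not an eigenvalue, since (4) at arbitrarily large scales forces an eigenvector to vanish. So $P$ is almost surely strongly continuous at each given $M$, and $\chi_0P$ is norm continuous there. If (H1) holds uniformly on an interval of $M$, then (A5), (A6) and Lemma 3 make $\nu$ locally constant on it.

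**5. The index of $P_\infty$.** Put $\Sigma=1-2P_\infty$ and $D_+=(1+D)/2$. The involutions $\Sigma$ and $D$ preserve $\ker(\Sigma D+D\Sigma)$ and anticommute on it. Its subspaces $\Sigma=-1$ and $D=1$ thus have equal dimension. The first is the kernel in (2), and the second is the kernel of $D_+\Sigma D_+$ on $\operatorname{Ran}D_+$.

In an eigenbasis of $\tau_y$, $\Sigma$ is off-diagonal with a unitary block $U$. Therefore, on $\operatorname{Ran}D_+$,

$$\nu\equiv\dim\ker D_+UD_++\dim\ker D_+U^*D_+\equiv\operatorname{ind}(D_+UD_+)\pmod2 .$$

The same formula holds for any gapped Hamiltonian that anticommutes with $\tau_y$. For a periodic lattice unitary with exponentially decaying kernel, the Fredholm index on the right is the three dimensional winding number of its symbol [17, Theorem 1.1].

To apply that theorem, compress the hopping part of $H_\infty$ to functions that are constant on the cells of a fine cubic grid. This changes $H_\infty$ arbitrarily little in norm, so it preserves $\nu$ by Lemma 3. The lattice symbol is the average of (D1) over reciprocal lattice translates, with the squared Fourier transform of the cell as weight. As the grid is refined, it approaches (D1) uniformly on the Brillouin zone, because $f,g\to0$ at infinity. Up to sign, its winding number is thus the degree of

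$$\mathbb R^3\cup\{\infty\}\to S^3,\qquad \mathbf q\mapsto\frac{(f-\mu,\ g\,\hat{\mathbf q})}{\sqrt{(f-\mu)^2+g^2}} .$$

For $\mu>\mu_0$, the point $(1,\mathbf 0)$ has no preimage, so the degree is $0$. For $\mu_1<\mu<\mu_0$, its only preimage is $\mathbf q=0$. This is a regular point because $g'(0)>0$, so the degree is $\pm1$. This proves Theorem 3. ∎

## Appendix E: Control case

We show that the total charge need not exist in a mobility gap. Place a small horizontal equilateral triangle at the centre of each unit cube. Give it spin-independent hopping $-1$ and no bonds to other triangles. The three sites of triangle $a$ share an energy $V_a$, and these energies are independent and uniform in $[-\frac32,-\frac12]$. Take $E=0$.

A cube is $\ell$-regular unless its triangle has a level within $K_\ell^{-1}$ of $0$, so (H1) holds. Every level has a bounded probability density, so (H2) holds.

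A unit monopole threads triangle $a$ with a flux $\Phi_a$ of order $a_3/|a|^3$. This splits the level $V_a+1$ into

$$V_a+\cos(\Phi_a/3)\pm\sqrt3\,\sin(\Phi_a/3).$$

The charge of a distant triangle therefore changes by $+2$ or by $-2$, each with probability $|\Phi_a|/\sqrt3+O(\Phi_a^2)$.

These changes are independent, and $\sum_{|a|<r}|\Phi_a|$ grows linearly in $r$. So does the variance of the total charge on the triangles with $|a|<r$. By Borel–Cantelli, infinitely many triangles are charged, and $\sum_x\Delta n_1(x)$ almost surely diverges. A direct sum with a gapped topological insulator has the same behaviour with $\nu=1$. The fractional part in (5) nevertheless converges to $1/2$.
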